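# A Fourth-Order Anomaly in the Consistency Conditions for String Background Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

The commutator of two background deformations of closed string field theory is implemented by moduli spaces of surfaces with two antisymmetric special punctures. The same mechanism has been asserted to work for all multiple commutators. We analyze the collisions of special punctures and show that it works through third order and in general fails at fourth. The obstruction is a closed four-form on theory space, given by the four-point function of the marginal operators integrated against the Bloch–Wigner dilogarithm. It is nonzero for every torus of dimension at least two. For smooth families of unitary theories with discrete spectrum, we construct finite hamiltonians at every order and genus and prove that this four-form is their only anomaly. Wherever it is exact, one Chern–Simons contact term restores all the conditions.

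## 1. Introduction and Summary

Closed string field theory is written around a conformal background, and its independence of that choice has to be proved. Sen and Zwiebach [1] showed that an infinitesimal marginal deformation is undone by a canonical transformation. Its hamiltonian $B_\mu$ is an integral over moduli spaces $\mathcal B^1$ of surfaces with one special puncture, which carries the marginal operator $\mathcal O_\mu$.

Zwiebach [2] then studied the commutator of two deformations in the classical theory. He showed that its generator equals $\{S,B_{\mu\nu}\}$, where $B_{\mu\nu}$ comes from spaces $\mathcal B^2$ with two antisymmetric special punctures. This condition is the second in an infinite sequence. Spaces $\mathcal B^k$ for the higher conditions were introduced at genus zero in [3]. Rahman [4] extended them to all genera and concluded that every condition is satisfied. Recently Ahmadain, Frenkel and Yin [5] proved the existence of the genus-zero spaces needed around non-conformal backgrounds. They left background independence beyond first order in that setting conditional on, among other things, possible contact terms.

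The argument for the higher conditions has two ingredients. One is a recursion relation for the moduli spaces, which we retain. The other is the rule that a covariant derivative on theory space acts as the operator $\mathcal K$ that adds a special puncture. Since $\mathcal K$ makes special punctures collide, this rule requires control of products of arbitrarily many marginal operators. We supply that control here, and find that the rule needs a correction.

Let $\mathbb S_C$ be the sum of the action and all the hamiltonians, regarded as a differential form on theory space. It includes a contact term $Cf_\kappa(\mathcal B)$ supported where three special punctures meet, with $C$ an arbitrary three-form. We construct spaces $\mathcal B$ for which every term of $\mathbb S_C$ is finite, and prove

$$D\mathbb S_C+\tfrac12\{\mathbb S_C,\mathbb S_C\}+\hbar\Delta \mathbb S_C=(W+dC)\,f_\kappa(\mathcal B). \tag{1.1}$$

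The consistency conditions say that the left side vanishes. The closed four-form $W$ is

$$W=-\frac1{2\pi^2}\int d^2z\;D_2(z)\,\langle \mathcal O_\mu(\infty)\mathcal O_\nu(0)\mathcal O_\rho(1)\mathcal O_\sigma(z)\rangle\;dx^\mu dx^\nu dx^\rho dx^\sigma , \tag{1.2}$$

where $D_2(z)=\operatorname{Im}\mathrm{Li}_2(z)+\arg(1-z)\log|z|$ and $d^2z$ is the area element.

The function $f_\kappa(\mathcal B)$ begins in form degree zero, with a term that is not exact in antibracket cohomology. The prescription of [2–4], which has $C=0$, therefore works through third order and fails at fourth wherever $W\neq0$. Choosing $dC=-W$, which is always possible locally, solves the conditions at all orders and genera. For a torus, $W$ is a nonzero multiple of a Pontryagin form.

Contact terms among marginal operators were studied in [6], and anomalies involving forms on a space of couplings in [7]. For tori, Eloy, Hohm and Samtleben [8] found that duality invariance of the spacetime action requires a Chern–Simons term built from the moduli. Its worldsheet origin was explained in [9]. Our torus result appears to be the string field theory counterpart of their mechanism, though we do not derive one from the other. What is new here is the convergent construction, the identity (1.1), and the general formula (1.2).

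We assume the sewing properties and the theory-space connection listed in sect. 2.1. Hamiltonians are formal series in $\hbar$ and the string field, and field-independent terms are dropped. When $W$ is not exact, we do not exclude a global solution of some different form.

The paper is organized as follows. Sect. 2 fixes notation. In sect. 3 we define correlators at colliding special punctures, and in sect. 4 we differentiate them and compute $W$. Sect. 5 introduces the moduli spaces over which they can be integrated. Sect. 6 solves the recursion relations, and sect. 7 completes the proof.

## 2. Review and Notation

This section lists what we take from conformal field theory and recalls the formal argument of [2–4].

### 2.1 Theory space and its connection

Let $M$ be a space of backgrounds with coordinates $x^\mu$. The matter theory has two factors. One is fixed and may contain time and noncompact directions. The other depends on $x$ and is unitary, with discrete spectrum, integer spins and a unique vacuum. The $\mathcal O_\mu$ are $(1,1)$ primaries of the second factor. We set

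$$O=-\frac1\pi\,\mathcal O_\mu\,dx^\mu,\qquad D=dx^\mu D_\mu . \tag{2.1}$$

By a smooth family we mean one with the following properties.

**(A1)** The connection preserves the sewing ket, acts only on the second factor, and obeys

$$D\langle\Sigma|=\int_{\widehat\Sigma}d^2z\,\langle\Sigma;z|O\rangle,\qquad D|O\rangle=\mathrm{p.v.}\!\int_{|z|<1}d^2z\;O(z)|O\rangle . \tag{2.2}$$

Here $\widehat\Sigma$ is the surface minus the unit disks of its ordinary punctures. This is the flat connection $\widehat\Gamma$ of [10], as used in sects. 2.1 and 4.1 of [2].

**(A2)** Sums over states across an annulus free of insertions converge locally uniformly in $x$ and the moduli, and may be differentiated term by term. If insertions reach the sewing circle, the sum is defined by inserting $e^{-\delta(L_0+\bar L_0)}$ and letting $\delta\to0$.

**(A3)** The strict inequalities of Lemma 1 below hold with a margin that is locally uniform on $M$.

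Let $G_k(z_1,\dots,z_k)$ be the matter correlator of $O(z_1)\cdots O(z_k)$, with states of finite level at the ordinary punctures. Write $|G_k\rangle=O(z_1)\cdots O(z_k)|0\rangle$. These are $k$-forms on $M$, antisymmetric in the points. At distinct points, (2.2) gives

$$DG_k(z_1,\dots,z_k)=\mathrm{p.v.}\!\int_{\widehat\Sigma}d^2z_0\;G_{k+1}(z_0,z_1,\dots,z_k). \tag{2.3}$$

### 2.2 $\mathcal B$ spaces and the consistency conditions

The space $\mathcal B^k_{g,n}$ has genus $g$, $n\ge1$ symmetric ordinary punctures and $k$ antisymmetric special punctures. Its dimension is

$$d=6g-6+2n+3k. \tag{2.4}$$

Put $\mathcal B=\sum\hbar^g\mathcal B^k_{g,n}$, with $\mathcal B^0=\mathcal V$ the string vertices. Following [3], we include the sphere $\mathcal B^1_{0,1}$, of formal dimension $-1$. Sewing it to a surface is the operation $\mathcal I$ that makes an ordinary puncture special. The space $\mathcal T^2_1$ of [2] is $\mathcal K\mathcal B^1_{0,1}$.

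The operator $\mathcal K$ inserts a special puncture throughout $\widehat\Sigma$ and antisymmetrizes. We count special punctures as odd and put the new one first. The recursion relations [2–4] are

$$\mathcal E(\mathcal B)\equiv\mathcal V'_3+\mathcal K\mathcal B-\partial\mathcal B-\tfrac12\{\mathcal B,\mathcal B\}-\hbar\Delta\mathcal B=0 , \tag{2.5}$$

where $\mathcal V_3'$ is a cylinder of zero length with one special puncture. For any $\mathcal B$, the sewing identities of those papers imply

$$\bigl(\partial-\mathcal K+\hbar\Delta+\{\mathcal B,\cdot\,\}\bigr)\,\mathcal E(\mathcal B)=0. \tag{2.6}$$

The function $f(\mathcal X)$ is the integral of the string form over $\mathcal X$, divided by $n!\,k!$. Ordinary punctures carry the string field. A special puncture carries $(dz+c)(d\bar z+\bar c)O$, normalized so that its two-form part is $O\,d^2z$. One has $DQ=f(\mathcal V'_3)$ and, in the absence of collisions,

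$$\{Q,f(\mathcal X)\}=-f(\partial\mathcal X),\quad \{f(\mathcal X),f(\mathcal Y)\}=-f(\{\mathcal X,\mathcal Y\}),\quad \Delta f(\mathcal X)=-f(\Delta\mathcal X), \tag{2.7}$$

$$Df(\mathcal X)=f(\mathcal K\mathcal X). \tag{2.8}$$

If these identities survived collisions, $\mathbb S=Q+f(\mathcal B)=S+B^1+B^2+\cdots$ would satisfy $D\mathbb S+\frac12\{\mathbb S,\mathbb S\}+\hbar\Delta\mathbb S=0$. With $B^0=S$ and $\Delta_S=\{S,\cdot\}+\hbar\Delta$, the $k$-form part of this equation is

$$H^k+\Delta_SB^k=0,\qquad H^k=DB^{k-1}+\tfrac12\sum_{j=1}^{k-1}\{B^j,B^{k-j}\}. \tag{2.9}$$

The case $k=1$ is the result of [1]. The case $k=2$, $\hbar=0$ is that of [2].

## 3. Collisions of Special Punctures

We now show that antisymmetry defines all the $G_k$ at coincident points, without subtractions.

### 3.1 The lowest states in a collision

Let $\gamma_m$ be the lowest dimension that occurs in $|G_m\rangle$.

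**Lemma 1.** *We have $\gamma_2>1$ and $\gamma_3>0$. Moreover, $|G_3\rangle$ has no component of weight $(1,0)$ or $(0,1)$.*

*Proof.* The derivative $D_\mu L_n$ is a nonzero multiple of $\oint_{|z|=1}d\bar z\,z^{n+1}\mathcal O_\mu$ [10]. Differentiate $(L_0-1)|\mathcal O_\nu\rangle=0$ and contract with a state of weight $(1,1)$. Next differentiate $L_1|\mathcal O_\nu\rangle=0$ and contract with a state of weight $(0,1)$, which by unitarity is annihilated by $L_{-1}$. Together with the conjugate relation, these give

$$\langle\phi\,\mathcal O_\mu\mathcal O_\nu\rangle=0\quad\text{for }\phi\text{ of weight }(1,1),\ (1,0)\text{ or }(0,1). \tag{3.1}$$

The state $O(z)O(-z)|0\rangle$ is odd in $z$, so it contains only odd spins. These have dimension at least one, and equality is excluded by (3.1). The vacuum component of $|G_3\rangle$ also vanishes by (3.1).

Finally, let $J$ have weight $(1,0)$. The poles of $\langle J(w)OOO\rangle$ have coefficients $\langle(J_0O)OO\rangle$ and $\langle(J_1O)OO\rangle$, which vanish by (3.1). A holomorphic one-form on the sphere is zero. The case $(0,1)$ is the same. ∎

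By (A3) we may fix, locally on $M$, a number $0<\eta<1$ with $\gamma_2>1+\eta$ and $\gamma_3>\eta$.

### 3.2 Correlators as distributions

**Lemma 2.** *If $\rho$ is smooth, compactly supported and antisymmetric, then $\int\rho\,G_k\prod d^2z_i$ converges absolutely. So do its derivatives in $x$ and in the moduli.*

*Proof.* Cover the support with finitely many charts adapted to nested clusters [11]. In a chart, each cluster $I$ has a size $r_I\ge0$ relative to the next larger cluster. The $z_i$ are smooth functions of the $r_I$ and of bounded shape and position variables.

Each cluster is joined to the rest of the surface by $r_I^{L_0+\bar L_0}$, acting on states of dimension at least $\gamma_{|I|}$. It contributes $r_I^{\gamma_{|I|}-2|I|}$ to the bound on the correlator and $r_I^{2|I|-3}dr_I$ to the measure. Hence

$$|G_k|\prod_i d^2z_i\;\lesssim\;\prod_I r_I^{\gamma_{|I|}-2}\,\frac{dr_I}{r_I}\times(\text{smooth measure}). \tag{3.2}$$

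Expand $\rho$ in the points of $I$ about a common position. A monomial of degree less than $|I|-1$ omits at least two of the points, so its coefficient vanishes by antisymmetry. Thus $\rho$ vanishes to order $|I|-1$ on each face $r_I=0$. Being smooth in the chart, it is divisible by $\prod_I r_I^{|I|-1}$.

The power multiplying $dr_I/r_I$ is now $\gamma_m+m-3$, with $m=|I|$. It is positive for $m=2,3$ by Lemma 1, and for $m\ge4$ by unitarity. By (A2), derivatives add at most powers of $\log r_I$. ∎

Define a distribution $\bar G_k$ by antisymmetrizing the test function and then integrating. It is the limit of any cutoff that is symmetric in the points. For a pair it is the principal value. It has three properties.

- **(P1)** It is a density in each point, covariant under holomorphic changes of coordinates, because its definition uses no coordinates.
- **(P2)** It factorizes when the surface is cut along circles that avoid the points, because a symmetric cutoff can be imposed on each piece.
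- **(P3)** Near a collision it is a smooth function of the moduli and the cluster centres, with values in distributions of the relative positions. This follows from (P1) and (P2) by cutting around each cluster.

## 4. The Anomaly in the Covariant Derivative

In this section we determine how (2.3) is modified at coincident points.

### 4.1 Form of the anomaly

A smooth antisymmetric function of three points has the expansion

$$\rho(z_1,z_2,z_3)=r(z)\,\mathrm{Ar}(z_1,z_2,z_3)+O(\text{diameter}^3), \tag{4.1}$$

where $z$ is the centroid and Ar is the signed area of the triangle. The two-form $r\,d^2z$ is independent of coordinates. Define an antisymmetric distribution $\kappa$ by

$$\langle\kappa,\rho\rangle=\int r\,d^2z. \tag{4.2}$$

Let $\wedge$ be the shuffle product of antisymmetric distributions, and let $\iota$ integrate the first point over $\widehat\Sigma$. Since three is odd, $\kappa\wedge\kappa=0$.

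We also have $\iota\kappa=0$. Indeed, an antisymmetric test function $\varphi(z_1,z_2)$ equals the integral of some one-form $\theta$ along the segment from $z_1$ to $z_2$, up to third order. The antisymmetrization of $1\otimes\varphi$ then has $r\,d^2z=\frac13d\theta$, which integrates to zero.

**Proposition 1.** *There is a closed four-form $W$ on $M$ such that, for every surface and every $k$, in the interior of $\widehat\Sigma$,*

$$D\bar G_k-\iota\bar G_{k+1}=W\,\kappa\wedge\bar G_{k-3}. \tag{4.3}$$

*The right side is zero for $k<3$.*

*Proof.* We argue by locality and scaling, in the manner of [12]. Call the left side $E_k$. It vanishes at distinct points by (2.3).

Cut the surface around the clusters. The derivative $D$ obeys the Leibniz rule, and $\iota$ is a sum over the pieces. Therefore $E_k$ is a signed sum of terms in which one cluster state $|\bar G_m\rangle$ is replaced by $|E_m\rangle$. It suffices to prove (4.3) for these states. Sewing on an empty annulus, which obeys (2.2), shows that $|E_m\rangle$ is covariant under translations, rotations and dilatations.

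Suppose (4.3) holds for fewer than $m$ points. Consider $|E_m\rangle$, with $W\kappa\wedge|\bar G_{m-3}\rangle$ subtracted if $m>3$. This is supported where all $m$ points coincide. It therefore has the form

$$\sum_\alpha\partial^\alpha\delta(\text{relative positions})\;\phi_\alpha(\text{centroid})|0\rangle .$$

Covariance gives $\phi_\alpha$ dimension $2m-2(m-1)-|\alpha|=2-|\alpha|$. Antisymmetry requires $|\alpha|\ge m-1$, as in Lemma 2.

For $m=2$, antisymmetry forces $|\alpha|=1$, so $\phi_\alpha$ has weight $(1,0)$ or $(0,1)$. Contract with a state $J$ of that weight. By Lemma 1, $\langle J|\bar G_3\rangle=0$. By Lemma 2, $\langle J|D\bar G_2\rangle$ is given by integration against the function $\langle J|DG_2\rangle$, which vanishes by (2.3). Hence $E_2=0$.

For $m=3$ we need $|\alpha|=2$, and $\phi_\alpha$ is the identity. The only antisymmetric quadratic polynomial in three points is Ar. Hence $|E_3\rangle=W\kappa|0\rangle$ for some four-form $W$.

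For $m\ge4$ the dimension would be negative, so the remainder vanishes.

To see that $W$ is closed, take the sphere with no ordinary punctures, where $D=d$. Apply $d$ to (4.3) with $k=3$. Since $\iota^2=0$ and $G_1=0$, we get $dW\,\kappa=0$. ∎

For any three-form $C$, set $G^C_k=\bar G_k+C\,\kappa\wedge\bar G_{k-3}$. These distributions also have properties (P1)–(P3); factorization uses $C\wedge C=0$. From $\iota(\kappa\wedge G)=-\kappa\wedge\iota G$ and $\kappa\wedge\kappa=0$ we obtain

$$DG^C_k-\iota G^C_{k+1}=(W+dC)\,\kappa\wedge\bar G_{k-3}. \tag{4.4}$$

### 4.2 Computation of $W$

We now prove (1.2). On the sphere with no ordinary punctures $G_3=0$, so (4.3) reads

$$W\langle\kappa,\rho\rangle=-\frac14\int G_4\sum_{i=0}^3(-)^i\rho_{\hat\imath}\;\prod_j d^2z_j . \tag{4.5}$$

The hat marks the omitted point. Choose $\rho=\psi(\text{centroid})\,\mathrm{Ar}\;\chi(s)$, where $\int\psi=1$, $s^2=\sum_{i<j}|z_{ij}|^2$, and $\chi$ is a cutoff equal to one near zero. Then $\langle\kappa,\rho\rangle=1$.

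Change variables to

$$z_i=a+\lambda u_i,\qquad u_i=\frac1{p_i-y},\qquad (p_0,p_1,p_2,p_3)=(\infty,0,1,z).$$

Conformal covariance turns $G_4\prod d^2z_j$ into $G_4(\infty,0,1,z)\,|\lambda|^{-4}d^2a\,d^2\lambda\,d^2y\,d^2z$. The $a$ integral removes $\psi$. Since $\sum(-)^i\mathrm{Ar}_{\hat\imath}=0$, the $\lambda$ integral is a Frullani integral. We find

$$W=\frac\pi2\int d^2z\,G_4(\infty,0,1,z)\,F(z),\qquad F=\int d^2y\sum_i(-)^i\mathrm{Ar}_{\hat\imath}(u)\log s_{\hat\imath}(u). \tag{4.6}$$

Put $l_0=0$, and $l_i=\log|p_i-y|$ for $i>0$. Then $dl_i=-\mathrm{Re}(u_i\,dy)$, and

$$\mathrm{Ar}_{ijk}\,d^2y=-\tfrac12\,d(l_j-l_i)\wedge d(l_k-l_i). \tag{4.7}$$

We may replace $s_{ijk}$ by $|u_{ij}u_{jk}u_{ki}|^{1/3}$. The logarithm of their ratio depends only on the shape of the triangle. It is invariant under the Möbius map of $y$ that exchanges $p_i,p_j$ and fixes $p_k$. That map reverses the sign of (4.7), so the absolutely convergent integral of the product vanishes. Terms independent of $y$ drop out for the same reason.

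Thus $\log s_{ijk}$ may be replaced by $-\frac23(l_i+l_j+l_k)$. Using $\sum(-)^i\mathrm{Ar}_{\hat\imath}=0$ again and integrating by parts gives

$$F=\frac13\int(l_1\,dl_2\wedge dl_3+\text{cyclic})=\int\log|y-z|\;\omega,\qquad \omega=d\log|y|\wedge d\log|1-y| .$$

This is a classical integral. From $dD_2=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$ [13] we get $d{*}dD_2=-2\omega$, whereas $d{*}dF=2\pi\omega$. So $F+\pi D_2$ is harmonic and bounded. It vanishes on the real axis, and hence everywhere. Substituting $F=-\pi D_2$ and (2.1) into (4.6) proves (1.2).

### 4.3 Toroidal backgrounds

For a torus $T^N$ we have $\mathcal O_\mu dx^\mu=m_{ia}J^i\bar J^a$. Here the currents have unit norm and $m$ is an $N\times N$ matrix of independent one-forms. Products of these operators have integer dimensions, so (A3) holds. Wick's theorem gives, for the four-form-valued correlator in (1.2),

$$\mathrm{tr}(mm^Tmm^T)\left[\frac1{z^2}+\frac1{(1-\bar z)^2}+\frac1{(1-z)^2\bar z^2}-\text{c.c.}\right].$$

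Contractions with the same left and right pairing drop out because $\mathrm{tr}(mm^T)=0$. The six terms shown are related by permutations of the points. Since $D_2$ is antisymmetric under permutations, they contribute equally.

Write $z=re^{i\theta}$. For $r<1$, the coefficient of $\sin2\theta$ in $D_2$ is $r^2(\frac14-\frac12\log r)$. For $r>1$ use $D_2(z)=D_2(1/\bar z)$. Each region contributes $-i\pi/4$ to $\int d^2z\,D_2/z^2$. Therefore

$$W=\frac{3i}{2\pi}\,\mathrm{tr}(mm^Tmm^T). \tag{4.8}$$

For $N=2$ the trace is $4\,m_{11}m_{12}m_{21}m_{22}$, so $W\ne0$ for all $N\ge2$.

The matrix $mm^T$ is proportional to the curvature of the bundle of left-moving currents over $O(N,N)/(O(N)\times O(N))$. Thus $W$ is a multiple of its first Pontryagin form, and a multiple of the Chern–Simons form solves $dC=-W$. No solution is $O(N,N;\mathbb R)$ invariant, because invariant forms on a symmetric space are closed.

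## 5. Moduli Spaces with Transversal Collisions

A distribution cannot be integrated over an arbitrary space of surfaces. Here we describe a class over which it can, and prepare the treatment of the unit circles.

### 5.1 From transversal spaces to functions

A *space* will be a finite sum of compact oriented families of smooth surfaces, with corners allowed. Each family is weighted by a smooth form, whose degree is subtracted from its dimension (compare [14]). Two spaces are equal if they define the same current. Special punctures have no local coordinates and may coincide.

For $(g,n)=(0,1)$ we keep the phase of the local coordinate and include the twist in the family. The family is then rotation invariant, with a basic weight, and has dimension $d+1$. Rotation may have fixed points, as it does for $\mathcal B^1_{0,1}$. Such a family defines a ket annihilated by $b_0^-$ and $L_0^-$.

A family is *transversal* if, wherever special punctures coincide, the relative positions within the clusters have independent differentials. We require this on every face, over the support of the weight.

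Let $f^C=f+Cf_\kappa$ denote the integral of the string form built from $G^C_k$. Thus $f_\kappa$ uses $\kappa\wedge\bar G_{k-3}$ in place of $\bar G_k$.

**Lemma 3.** *On transversal spaces, $f^C$ is finite and obeys the first identity in (2.7). If the special punctures stay off the unit circles, it obeys the other two, and*

$$Df^C(\mathcal X)=f^C(\mathcal K\mathcal X)+(W+dC)f_\kappa(\mathcal X). \tag{5.1}$$

*Proof.* Keep the antighost contours outside small disks around the clusters. The string form is then $G_k^C$ times a smooth ghost form. On a transversal family the relative positions can be taken as part of the coordinates, so (P3) defines the integral. Smoothing $G_k^C$ in the relative positions shows that the result depends only on the current.

Inside a disk, the BRST identity follows from the ghost algebra and the matter Ward identities

$$L_n|G_m\rangle=\sum_i\partial_i\bigl(z_i^{n+1}|G_m\rangle\bigr),\qquad n\ge-1,$$

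with their conjugates. These hold for the distributions by (P1), so Stokes' theorem gives the first identity. The sewing identities follow from (P2).

Finally, $\mathcal K\mathcal X$ is transversal because the new puncture moves freely wherever it meets an old one. Equation (5.1) is the integral of (4.4). ∎

### 5.2 An algebra of cylinders

Equation (2.5) forces special punctures onto the unit circles, where collisions need not be transversal. We cannot simply smooth the edges of the disks. That would put operators inside them, where sums over states no longer reproduce correlators. Instead we smooth the edge at the inner end of a stub, and join it to the sharp edge at the outer end by explicit cylinders. This extends the description of stubs by homotopy transfer [15] to a differential that does not square to zero.

Use the height $t=-\ell^{-1}\log|w|$, with $\ell>0$ fixed. Consider cylinders of length $T\ge0$ with special punctures at heights $t_1,\dots,t_m$, each swept around its circle. Heights may overshoot the ends by at most one unit.

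A family of such cylinders is a compactly supported current in $\mathbb R^{m+1}$. If its dimension is $p$, its ghost number is $m-p$. The compactly supported cohomology of $\mathbb R^{m+1}$ gives the following facts.

**(F)** A family of ghost number below $-1$ vanishes, as does a cycle of ghost number $-1$. A cycle of ghost number zero with $m\ge1$ bounds a unique family.

Sewing end to end makes these families an associative algebra, graded by ghost number plus $m$. Mirror-symmetric families are spaces with $(g,n)=(0,2)$, and their antibracket corresponds to the graded commutator. Write $-\partial=[\mathsf q,\cdot\,]$ and $\mathcal K=[\mathsf k,\cdot\,]$. Then $\mathsf Q=\mathsf q+\mathsf k$ satisfies $\mathsf Q^2=\mathsf v$, where $\mathsf v$ is $\mathcal V'_3$.

Choose a smooth increasing step $\sigma$ from 0 to 1, with $\sigma'$ even and supported inside $(-1,1)$. Replacing the sharp edge by $\sigma$ adds a cylinder of zero length to $\mathsf k$, and defines $\mathsf k_\sigma$ and $\mathsf Q_\sigma$. Two punctures with the same weight cancel by antisymmetry, so $\mathsf k_\sigma^2=0$. Thus $\mathsf Q_\sigma^2=\mathsf v_\sigma$, the cylinder of zero length whose puncture is at height $\tau$ with weight $\sigma'(\tau)d\tau$.

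Let $\mathsf e$ be the empty cylinder of length 2. Let $\mathsf h$ be the family of empty cylinders with $0\le T\le4$, oriented so that $[\mathsf q,\mathsf h]=1-\mathsf e^2$. A bar denotes the mirror image, and a subscript counts special punctures.

**Lemma 4.** *There is a mirror-symmetric family $\mathsf a=\mathsf a_1+\mathsf a_2$, and a family $\mathsf i=\mathsf e+\mathsf j$ with one puncture in $\mathsf j$, such that*

$$(\mathsf Q+\mathsf a)^2=\bar{\mathsf i}\,\mathsf v_\sigma\mathsf i,\qquad \mathsf i\,(\mathsf Q+\mathsf a)=(\mathsf Q_\sigma-\mathsf h\mathsf v_\sigma)\,\mathsf i . \tag{5.2}$$

*Proof.* For one puncture use the coordinates $(t,T-t)$, and average over $\tau$ with weight $\sigma'$. Let $\mathsf a_1$ be the average of the segments from $(0,0)$ to $(2+\tau,2-\tau)$. Let $\mathsf j$ be the average of the triangles with vertices $(\tau,2-\tau)$, $(2,0)$ and $(4+\tau,2-\tau)$. With suitable orientations their boundaries are

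$$[\mathsf q,\mathsf a_1]=\mathsf e\mathsf v_\sigma\mathsf e-\mathsf v,\qquad [\mathsf q,\mathsf j]=(\mathsf e\mathsf k-\mathsf k_\sigma\mathsf e)+\mathsf e\mathsf a_1+\mathsf h\mathsf v_\sigma\mathsf e .$$

These are the one-puncture parts of (5.2).

Put $\mathsf A=\mathsf Q+\mathsf a$, $\mathsf Q'=\mathsf Q_\sigma-\mathsf h\mathsf v_\sigma$ and $\mathsf Q''=\mathsf Q_\sigma-\mathsf v_\sigma\mathsf h$. Define the errors

$$X=\mathsf A^2-\bar{\mathsf i}\mathsf v_\sigma\mathsf i,\qquad Y=\mathsf i\mathsf A-\mathsf Q'\mathsf i,\qquad Z=\mathsf i\bar{\mathsf i}-(1-\mathsf h\mathsf Q_\sigma)(1-\mathsf Q_\sigma\mathsf h),$$

and the mirror error $\bar Y=\mathsf A\bar{\mathsf i}-\bar{\mathsf i}\mathsf Q''$. Multiplying out gives

$$[\mathsf A,X]=\bar{\mathsf i}\mathsf v_\sigma Y-\bar Y\mathsf v_\sigma\mathsf i,\qquad Y\mathsf A+\mathsf Q'Y=\mathsf iX+Z\mathsf v_\sigma\mathsf i,\qquad \mathsf Q'Z-Z\mathsf Q''=\mathsf i\bar Y-Y\bar{\mathsf i}. \tag{5.3}$$

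The components $X_m,Y_m,Z_m$ have ghost numbers $2-m$, $1-m$ and $-m$. We already know that $X_{\le1}$, $Y_{\le1}$ and $Z_0$ vanish. Now apply (F) four times.

1. The third identity makes $Z_1$ a cycle, so it vanishes.
2. The first makes $X_2$ a cycle. There is therefore a unique $\mathsf a_2$ for which $X_2=0$, and uniqueness makes it mirror symmetric.
3. The second now makes $Y_2$ a cycle, so it vanishes.
4. The first then makes $X_3$ a cycle, so it vanishes.

All remaining components have ghost number below $-1$. ∎

We need the shapes of these families. The weight of $\mathsf a_1$ is $\pm d\sigma(4t/T-2)$ for $0<T\le4$, so its puncture stays in the middle half of the cylinder. At length $T=2+s$, with $0<s\le 4$, the weight of $\mathsf j$ is

$$\pm\bigl[\sigma(t-s)-\sigma\bigl(4(t-2)/s-2\bigr)\bigr].$$

This is smooth in $t$ except at the vertex $s=0$, $t=2$. That vertex is also the only place where the puncture reaches the outer end.

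The family $\mathsf a_2$ has an antisymmetric weight $\beta(T,t_1,t_2)$, determined by

$$[\mathsf q,\mathsf a_2]=\bar{\mathsf j}\mathsf v_\sigma\mathsf e+\mathsf e\mathsf v_\sigma\mathsf j-[\mathsf k,\mathsf a_1]-\mathsf a_1^2 . \tag{5.4}$$

The right side is an average of a bounded number of polygons in the convex region $0\le t_i\le T\le8$. Hence $\beta$ is bounded and supported there.

In the wedge $|t_1-t_2|<T/16$, the term $\mathsf a_1^2$ vanishes. The other terms are smooth in the $t_i$, piecewise smooth in $T$, of size $O(1/T)$, and zero near the ends. Integrating from the diagonal, where $\beta=0$, gives

$$|\beta|\lesssim|t_1-t_2|/T. \tag{5.5}$$

Outside the wedge this bound follows from boundedness. For $T>0$, the punctures of $\mathsf a_2$ therefore collide transversally and only away from the ends.

## 6. Recursive Construction of the $\mathcal B$ Spaces

We now solve (2.5). Take any string vertices with stubs, and choose $\ell$ so that their local coordinates extend to disjoint disks $t\ge-3$.

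Call a surface *bare* if it meets three conditions:

- each local coordinate extends to $t_a\ge-1$;
- the regions $t_a>-1$ and $t_b>1$ are disjoint for $a\neq b$;
- no special puncture has $t_a>1$.

For a bare space $\mathcal A$, let $\widehat{\mathcal A}$ be obtained by sewing $\mathsf i$ to every ordinary puncture. Its special punctures lie outside the open unit disks. Those inherited from $\mathcal A$ are at least one unit from the unit circles. We seek a solution

$$\mathcal B=\mathsf a+\widehat{\mathcal A}, \tag{6.1}$$

with $\mathcal A$ bare and transversal. We take $\mathcal A^0$ to be $\mathcal V$ with two units of stub removed, and $\mathcal A^1_{0,1}=\mathcal B^1_{0,1}$.

Substitute (6.1) into (2.5). The first equation in (5.2) evaluates the terms independent of $\mathcal A$. The second, applied to each leg, evaluates $-\partial+\mathcal K-\{\mathsf a,\cdot\}$ on $\widehat{\mathcal A}$. The result is $\mathcal E(\mathcal B)=\widehat{\mathcal E'(\mathcal A)}$, where

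$$\mathcal E'(\mathcal A)=\mathsf v_\sigma+\mathcal K'\mathcal A-\partial\mathcal A-\tfrac12\{\mathcal A,\mathcal A\}'-\hbar\Delta'\mathcal A . \tag{6.2}$$

Here the primed sewing operations insert the tube $\mathsf i\bar{\mathsf i}=\mathsf e^2+\mathsf j\mathsf e+\mathsf e\bar{\mathsf j}$. The operator $\mathcal K'$ is a sum of two terms. One inserts a puncture with weight $1-\sum_a\sigma(t_a)$, and the other sews $-\mathsf h\mathsf v_\sigma$ to each leg in turn.

These operations preserve bareness. They also preserve transversality, because each added puncture has a smooth weight in its position wherever it can meet another.

**Proposition 2.** *Equation $\mathcal E'(\mathcal A)=0$ has a bare transversal solution with these initial terms.*

*Proof.* We use induction on the dimension (2.4). The equations with $k=0$ hold because $\mathcal V$ are string vertices. Every other equation has the form $\partial\mathcal A^k_{g,n}=\mathcal Z$, where $\mathcal Z$ is built from spaces of lower dimension.

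Suppose the lower equations hold, and temporarily set $\mathcal A^k_{g,n}=0$. The corresponding component of $\mathcal E(\mathcal B)$ is then $\mathcal Z$ with stubs attached. By (2.6) it is a cycle. Attaching stubs is injective, so $\partial\mathcal Z=0$.

First take $(g,n)\ne(0,1)$. Forgetting the local coordinates maps $\mathcal Z$ to a connected orbifold $\mathcal C$ of dimension $6g-6+2n+2k$. Choose reference coordinates $w_0$ that depend only on the point of $\mathcal C$ and are symmetric under relabelling. As in [1,2], interpolate between the coordinates: first shrink all disks by a large common factor, then use $w^{1-s}w_0^s$ for $0\le s\le1$.

Compactness lets us keep every surface bare. The underlying punctured surfaces do not move, so transversality is preserved. The interpolation has boundary $\mathcal Z$ minus a lift of its image in $\mathcal C$.

That image is a compact cycle of dimension $\dim\mathcal C+k-1$. It vanishes for $k\ge2$, and also for $k=1$ when $\mathcal C$ is noncompact. The only remaining case is $(g,n,k)=(0,2,1)$, where $\mathcal C$ is a point. There $\mathcal Z=\mathsf v_\sigma-\mathcal I\mathcal A^0_{0,3}$ has total weight zero, so its image again vanishes.

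For $(g,n)=(0,1)$ and $k\ge2$, use the uniformizer in which $1/w=z+O(1/z)$. Interpolate to $1/w_0=z-\frac1k\sum z_i$. This commutes with rotations and ends in a family parametrized by $\mathbb C^{k-1}$. Including the twist, $\mathcal Z$ has dimension $3k-4\ge2k-2$, so its image vanishes here too.

In each case the interpolation defines $\mathcal A^k_{g,n}$. ∎

## 7. The Consistency Conditions to All Orders

We can now state the full result.

**Theorem.** *Assume (A1)–(A3), and let $\mathcal B$ be the solution (6.1). For any three-form $C$, put $\mathbb S_C=Q+f^C(\mathcal B)$.*

1. *Every term of $\mathbb S_C$ is finite, and (1.1) holds with $W$ given by (1.2).*
2. *For $C=0$, the conditions (2.9) hold for $k\le3$. If $dC=-W$, they hold for all $k$. Both statements hold at every genus.*
3. *Wherever $W+dC\ne0$, the function $H^4$ is not $\Delta_S$-exact. No choice of $B^4$ then satisfies the fourth condition, even classically.*

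Part 2 follows from part 1, since the right side of (1.1) has form degree at least four. We prove parts 1 and 3 in turn.

### 7.1 Collisions near the unit circles

Equation (1.1) follows from $\mathcal E(\mathcal B)=0$, (2.7) and (5.1). Lemma 3 establishes the last two except where a puncture of $\mathsf j$, $\mathsf a_1$ or $\mathsf a_2$ approaches a unit circle. We remove neighbourhoods of these places and check that they can be shrunk away. Collisions elsewhere factor off by (P2).

At a pair collision we define $f$ with the cutoff $|z_1-z_2|>\epsilon$. This is linear in the current and agrees with sect. 5.1 on transversal spaces. By (3.2), a pair at distance $r$ contributes $O(r^{\eta-3})$. After integration over the relative angle, this becomes $O(u^{\eta-2})$ at height difference $u$.

**Products that vanish.** The products $\mathsf j\bar{\mathsf j}$, $\mathsf j\mathsf a_2$ and $\mathsf a_2^2$ vanish as currents by (F). They also vanish as regulated operator products. Each factor is $b_0+\bar b_0$ times an operator that commutes with it, and $(b_0+\bar b_0)^2=0$.

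**Other products.** Apart from the case $T\to0$ in $\mathsf a_2$, at most one puncture approaches the sewing circle from each side. Their distances $u_1,u_2$ from it have bounded densities. Since

$$\int_0^1\!\!\int_0^1du_1\,du_2\,(u_1+u_2)^{\eta-2}<\infty ,$$

the regulated sum over states converges to the integral over sewn surfaces.

**The operator $\mathcal K$.** Let an old puncture be at distance $u$ from a unit circle. Antisymmetry gives

$$G(z+\zeta,z)+G(z-\zeta,z)=G(z+\zeta,z)-G(z,z-\zeta)=O(|\zeta|^{\eta-2}),$$

because the last two configurations differ by a translation through $\zeta$. The integral over the new puncture is therefore $O(u^{\eta-1})$, uniformly in $\epsilon$. This is integrable in $u$, so (5.1) extends by dominated convergence.

**Thin cylinders with two punctures.** By (5.5), $f(\mathsf a_2)$ converges absolutely as $T\to0$. Consider the Stokes term at $|z_1-z_2|=\epsilon$. The correlator contributes $\epsilon^{\eta-3}$, the circle contributes $\epsilon$, and the ghost difference $c(z_1)-c(z_2)$ or its conjugate contributes $\epsilon$. The integral of $|\beta|$ over the remaining variables is $O(\epsilon)$. The Stokes term is thus $O(\epsilon^\eta)$ and vanishes in the limit.

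**Thin cylinders with three punctures.** Consider $\mathsf a_1\mathsf a_2$, with heights measured from the sewing circle. Integrating (5.5) over the length of $\mathsf a_2$ leaves $|t_1-t_2|$ times a logarithm. By (3.2), $|G_3|\lesssim r^{\eta-3}R^{-3}$, where $r$ is the smallest separation and $R$ the largest.

There remain three heights and two relative angles. The degree of convergence is:

- $5+1+(\eta-6)=\eta$ when all three punctures meet;
- $2+1+(\eta-3)=\eta$ when the punctures of $\mathsf a_2$ meet;
- $3+(\eta-3)=\eta$ for a pair across the sewing circle.

The product therefore converges absolutely, and so does its mirror image.

At fixed $T>0$, we have already shown that $D$ acts on $\mathsf a_2$ as $\mathcal K$. For $T<4$, equation (5.2) gives $[\mathsf k,\mathsf a_2]=-[\mathsf a_1,\mathsf a_2]$. The derivative is thus integrable down to $T=0$, locally uniformly in $x$.

The contact term does not affect these estimates. On the three-puncture cylinders it is paired with a function of the heights alone, for which the coefficient in (4.1) is zero. This proves part 1.

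### 7.2 The fourth-order condition

The four-form part of (1.1) is

$$H^4+\Delta_SB^4=(W+dC)\,f_\kappa(\mathcal B^3). \tag{7.1}$$

Set $\hbar=0$ and keep the term linear in the string field. For a function $\{S,X\}$, this term is defined by a $Q$-exact ket. Such a ket is annihilated by the BRST-closed bra

$$\langle v|=\langle0|c_{-1}c_0c_1\bar c_{-1}\bar c_0\bar c_1 .$$

Any volume factor of the fixed theory is divided out. It suffices to show that $\langle v|$ does not annihilate the ket defining $f_\kappa(\mathcal B^3_{0,1})$.

Use the uniformizer $1/w=z+O(1/z)$. The remaining dependence on $w$ enters through $L_{-n}$, $b_{-n}$ and their conjugates with $n\ge2$. All of these annihilate $\langle v|$. Hence only the image $\rho_k$ of $\mathcal B^k_{0,1}$ in $\mathbb C^k$ matters. It is a compactly supported distributional $(3-k)$-form. The number we need is a nonzero multiple of $\langle\kappa,\rho_3\rangle$.

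On every surface of $\mathcal B_{0,1}$, at least one special puncture stays a unit away from the unit circle. The antibracket terms in (2.5) therefore vanish near the locus where all special punctures coincide. Near that locus, up to orientation signs,

$$d\rho_2=\delta\rho_1,\qquad d\rho_3=\delta\rho_2,\qquad \delta\rho\equiv\sum_i(-)^i\rho_{\hat\imath}. \tag{7.2}$$

Integrate each $\rho_k$ over simultaneous translations, and call the result $\bar\rho_k$. By transversality these forms are smooth near the locus, and they still obey (7.2). Since $\rho_1$ is a delta function at the origin, $\bar\rho_1$ is the area form. The pairing $\langle\kappa,\rho_3\rangle$ is the coefficient of Ar in $\bar\rho_3$.

We now use the usual comparison of de Rham and Alexander–Spanier cochains. By Stokes' theorem, one solution of (7.2) is obtained by integrating the area form along the segment $z_1z_2$ and over the triangle $z_1z_2z_3$. It has $\bar\rho_3=\mathrm{Ar}$.

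Any other translation-invariant antisymmetric solution differs in $\bar\rho_2$ by $d\varphi$, with $\varphi$ an odd function of $z_1-z_2$. It then differs in $\bar\rho_3$ by $\delta\varphi$. The linear terms of $\varphi$ cancel in $\delta\varphi$, and there are no quadratic terms. Thus

$$\langle\kappa,\rho_3\rangle=\pm1 ,$$

and $f_\kappa(\mathcal B^3)$ is not exact. This proves part 3 and completes the proof of the theorem. ∎

The last argument used only transversality and the fact that one special puncture stays away from the unit circle. The anomaly therefore cannot be removed by a different choice of string vertices, of $\sigma$, or of the interpolations in sect. 6.
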